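# When does exponential gravity describe the whole cosmological history?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential $F(R)$ gravity has been proposed as a single action for inflation and dark energy, on the evidence of separate tests of the two epochs. Here the epochs are joined analytically. We first show that the action as proposed fails: after gravitational reheating, the expansion rate at nucleosynthesis is more than $10^4$ times the standard one. We then complete the action at low curvature, keeping $F(0)=0$ and $F_{RR}>0$ and adding no fields. The Newton constant of the radiation era turns out to be $Ge^{\Delta}$, with $\Delta=\min_{k\ge0}|\ln(\Omega/F_R(0)^{2k})|$, where $\Omega$ is the radiation fraction at the end of inflation. Hence General Relativity is recovered only if $\Omega$ is close to an even power of $F_R(0)$. Conversely, under this condition and for a steep enough exponential, one regular solution runs from inflation through the radiation and matter eras to de Sitter space, with explicit bounds on its departure from $\Lambda$CDM. The results concern the classical homogeneous background.

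## I. Introduction

A non-linear function of the Ricci scalar can drive both periods of accelerated expansion. An $R^2$ term gives inflation [2], and terms that saturate at large curvature give dark energy [3]. Exponential gravity [4] is among the simplest models of the second kind. Odintsov, Sáez-Chillón Gómez and Sharov [1] showed that it fits supernova, BAO, $H(z)$ and CMB data as well as $\Lambda$CDM, and that its inflationary extension has acceptable slow-roll observables. They concluded that one action describes both epochs with no other fields. Later analyses with DESI data report a preference for this model and its relatives over $\Lambda$CDM [5,6]. In all these fits the integration starts on the $\Lambda$CDM solution. Whether inflation delivers the universe to that solution is a separate question.

Appleby, Battye and Starobinsky [7] noticed that the curvature swings after inflation take such models out of their stability domain. They extended their own model to negative $R$, and further stable extensions were built in [8]. The scalaron then bounces between two walls. Motohashi and Nishizawa [9] solved this motion with instantaneous reflections and negligible radiation, and a standard radiation era was taken to follow in [10]. The scalaron in the radiation era was studied numerically in [11]. Rigorous global results exist for quadratic gravity [12], which has no dark energy term. We know of no criterion for the return to General Relativity in these unified models, nor of a proof that one solution covers all epochs.

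This paper gives three results. Theorem 1 is an obstruction that applies to the actions of [1] and [6]. Theorem 2 determines the Newton constant left by inflation in a completed action. Theorem 3 proves that, when this constant has the right value, the whole history follows. The two-wall structure is taken from [7,9]. That a free scalar travels only a finite distance in the presence of radiation goes back to Damour and Nordtvedt [13].

Section II recalls the field equations. Section III contains the obstruction and the completed action. Sections IV, V and VI treat inflation, the scalaron freeze-out and the later eras. Section VII evaluates the conditions for realistic parameters, and Section VIII concludes.

## II. F(R) gravity

We set $8\pi G=1$ and take $S=\frac12\int d^4x\sqrt{-g}\,F(R)+S_m$. Let $\phi=F_R$ and $V=RF_R-F$, so that $dV/d\phi=R$. For an expanding flat FLRW metric with conserved matter, the field equations are equivalent to

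$$3\phi H^2+3H\dot\phi=\rho+\tfrac12V,\qquad R=6\dot H+12H^2. \tag{2.1}$$

Let a prime denote the derivative with respect to conformal time $\eta$, and define

$$b=a\phi,\qquad u=a'=a^2H,\qquad v=b'.$$

Then (2.1) becomes

$$uv=\frac{a^4}{6}(2\rho+V),\qquad u'=\frac{a^3}{6}R. \tag{2.2}$$

Differentiating the first equation gives

$$v'=\frac{a^3}{3}(\rho-3p)+\frac{a^3}{6}(4V-\phi R). \tag{2.3}$$

We also use

$$\frac{d\phi}{d\ln a}=\frac vu-\phi,\qquad \frac{d(u^2)}{da}=\frac{a^3}{3}R. \tag{2.4}$$

## III. Exponential gravity

### A. An obstruction

The unified action of [1] is

$$F=R-2\Lambda\big(1-e^{-\beta R/2\Lambda}\big)-\Lambda_i\big(1-e^{-(R/R_i)^n}\big)+\gamma R^\alpha,\qquad n>\alpha>2. \tag{3.1}$$

**Theorem 1.** *Let an expanding solution satisfy $R\ge R_*$ for $a\ge a_e$, where $R_*\le0$ is a constant. Let $\Omega=\rho_r/3H^2$ at $a_e$, and let $A(a)$ be the factor by which $a^4\rho_r$ has grown since then. Then*

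$$H^2\ge\frac{1}{A\Omega}\,\frac{\rho_r}{3}-\frac{|R_*|}{12}. \tag{3.2}$$

*Proof.* By (2.4), $u^2\ge u_e^2-|R_*|a^4/12$. By definition, $u_e^2=a^4\rho_r/(3A\Omega)$. Divide by $a^4$. ∎

For (3.1) one has $F_R(0)=1-\beta$. If $\beta\ge1$, a solution that starts in inflation and keeps $F_R>0$ therefore has $R>0$ forever. If $\beta<1$ and the inflationary term is $R^2$, as in [6], then $F_R>0$ requires $R>(2\Lambda/\beta)\ln\beta$. The two new models of [6] are confined to $R>0$. In every case the last term of (3.2) is negligible at nucleosynthesis.

Gravitational particle creation cannot make $\Omega$ large. Suppose that $R>0$ and $\dot\rho_r+4H\rho_r=Q\le\lambda HR$. Then $d(a^4\rho_r)/dt\le3\lambda\,d(u^2)/dt$, so the inequality $\rho_r/3H^2\le\lambda$ is preserved. For inflation of Starobinsky type with mass $M=1.2\times10^{-5}$, the source used in [9] is $Q=g_*MR^2/1152\pi$. With $R\le12H^2$, $H\le6M$ and $g_*=106.75$, this gives $\lambda\simeq3\times10^{-10}$.

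Standard Model thresholds contribute only $A=(106.75/10.75)^{1/3}\simeq2.15$ down to $T=1$ MeV. Hence at nucleosynthesis

$$H>3\times10^4\,\sqrt{\rho_r/3}.$$

A rate within 10% of the standard one would need $A\Omega>0.8$. The action (3.1) thus requires either a universe that leaves inflation already dominated by radiation, or a large later injection of entropy. The failure is easy to miss, because $R\simeq0$ gives $a\propto t^{1/2}$ whatever the matter content. A similar imitation of a radiation era was found in [14].

### B. The completed action

By Theorem 1, large negative curvature must be accessible. We therefore consider

$$F(R)=R-2\Lambda+f(R)+\frac{R^2}{6M^2}, \tag{3.3}$$

where $f$ is any smooth convex function such that

$$f(R)=2\Lambda e^{-\beta R/2\Lambda}\quad(R\ge3\Lambda),\qquad F(R)=\phi_LR+\frac{R^2}{6\mu^2}\quad(R\le0). \tag{3.4}$$

Here $\beta>0$, $0<\phi_L\le1/10$ and $0<\mu\le M$. Such an $f$ exists because its chord slope on $[0,3\Lambda]$, namely $-\frac23(1-e^{-3\beta/2})$, lies strictly between the end slopes $\phi_L-1$ and $-\beta e^{-3\beta/2}$. It is positive and decreasing.

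This action has $F(0)=0$, $F_R(0)=\phi_L$ and $F_{RR}>0$ everywhere. For $R\ge3\Lambda$ it is exponential gravity plus the Starobinsky term.

Let $F_R(R_1)=1$ and $R_+=\max(R_1,3\Lambda)$. Convexity gives $R|f_R|\le2\Lambda$ for $R>0$, so $R_1^2\le6\Lambda M^2$. We assume throughout that $R_+\le10^{-3}M^2$. The potential $V(\phi)=\max_R(\phi R-F)$ has three regions, where $X$ is the depth inside a wall:

$$\begin{array}{lll}
\text{left wall, } X=\phi_L-\phi>0: & R=-3\mu^2X, & V=\frac32\mu^2X^2;\\[2pt]
\text{plateau, } \phi_L\le\phi\le1: & 0\le R\le R_+, & 0\le V\le2\Lambda;\\[2pt]
\text{right wall, } X=\phi-1>0: & 0\le R-3M^2X\le R_+, & 0\le V-\frac32M^2X^2\le2\Lambda.
\end{array} \tag{3.5}$$

The last line follows from $R-3M^2X=3M^2|f_R|\le R_1$, from $f>0$, and from evaluating $\phi R-F$ at $R=3M^2X$.

## IV. Inflation

Inflation takes place on the right wall. Matter may be created during it by any mechanism that keeps $0\le\rho\le0.03H^2$. Put $Y=4H^2/M^2-X$. The slow-roll solution has $Y\simeq1/3$.

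**Lemma 1.** *If initially $X=X_i>0.34$ and $0.24\le Y\le0.34$, the expansion accelerates for at least $(X_i-0.34)/1.34$ e-folds. The field then reaches $\phi=1$ with $0.24M<H_e<0.3M$.*

*Proof.* Equations (2.1) and (3.5) give

$$\frac{dX}{d\ln a}=-1-\frac{XY}{X+Y}+e_1,\qquad \frac{dY}{d\ln a}=1-4Y+\frac{XY}{X+Y}-e_1+e_2,$$

with $0\le e_1\le0.02$ and $0\le e_2\le0.002$ as long as $Y\ge0.24$. Since $0\le XY/(X+Y)\le Y$, the flow points into the strip $0.24\le Y\le0.34$ on both edges. In the strip, $-1.34\le dX/d\ln a\le-0.98$. Also $-\dot H/H^2\le2Y/(X+Y)$, which is below 1 for $X>0.34$. At $X=0$ one has $H^2=M^2Y/4$. ∎

We set $a=1$ at this exit. As in [9], particle creation is neglected afterwards. As in [1], the matter then consists of radiation and dust:

$$\frac{a^4\rho}{3}=r+ma,\qquad r=\Omega H_e^2,\qquad m>0,\qquad 0<\Omega\le10^{-2}.$$

Equations (2.2) and (2.3) become

$$uv=r+ma+\frac{a^4V}{6},\qquad v'=m+\frac{a^3}{6}(4V-\phi R). \tag{4.1}$$

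Since $V\ge0$, we have $uv\ge r$. Both $a$ and $b$ therefore increase, and $F_R=b/a$ stays positive.

## V. Freeze-out of the scalaron

Define

$$L=\ln\frac1\Omega,\qquad D=\ln\frac1{\phi_L},\qquad \Delta=\min_{k=0,1,2,\dots}|L-2kD|.$$

Fix an accuracy $0<\delta\le1/50$, and put

$$\zeta(a)=\frac{ma}{r}+\frac{R_+a^4}{\Omega r},\qquad a_0=\frac{5}{\delta\sqrt{\Omega\phi_L}}.$$

The function $\zeta$ measures the importance of dust and dark energy. We assume that the walls are steep and that $a_0$ lies deep in the radiation era:

$$\varepsilon\equiv\frac{H_e}{\mu}\phi_L^{3/2}\le\frac{\delta}{200},\qquad \nu\equiv\frac{H_e}{\mu}\Omega^{3/2}+L\zeta(a_0)\le10^{-5}\delta^2. \tag{5.1}$$

**Theorem 2.** *Assume (5.1). For every $a\ge a_0$ with $\zeta(a)\le\delta^2/10$,*

$$\Big|\ln\frac{3H^2}{\rho_r}-\Delta\Big|\le2\delta. \tag{5.2}$$

The key variable is

$$\ell=\ln(\phi u/v).$$

On the plateau $v/u$ is nearly constant, and by (2.4) $\phi$ relaxes towards it. So $|\ell|$ is the distance in $\ln\phi$ that the field has still to travel. It starts at $L$, each crossing uses up $D$, and we shall show that a wall only reverses the sign of $\ell$.

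### A. Flights and reflections

In this subsection $a\le a_*$, $\zeta=\zeta(a_*)\le\delta^2/10$ and $g=\zeta r/a_*$. Note that $g\ge m+R_+a^3$.

Consider a flight across the plateau that begins with $|\ell|\le L$. Then $r\le uv\le(1+\zeta)r$. Moreover $u^2$ starts above $\Omega r$ and, by (2.4), grows by at most $\zeta\Omega r/12$. Hence

$$\ln(v/u)\ \text{varies by at most } 2\zeta \text{ during the flight.} \tag{5.3}$$

Now let the field enter the wall $\phi_w\in\{\phi_L,1\}$ at $a=a_w$. Let $\mu_w=\mu$ or $M$ accordingly, and define

$$\Sigma=\phi_wu+v,\qquad \varepsilon_w=\frac{\Sigma_{\rm in}}{\mu_wa_w^2\phi_w^{3/2}}.$$

At the edge of the wall, $\Sigma=2\sqrt{\phi_wuv}\,\cosh(\ell/2)$.

**Lemma 2.** *Suppose that $\varepsilon_w\le10^{-3}$.*

*(i) Until the field meets the opposite wall, $-\zeta\le\ln(\Sigma/\Sigma_{\rm in})\le\zeta+1.1\varepsilon_w$.*

*(ii) Suppose also that $|\ell_{\rm in}|\ge\delta/4$, $\zeta\le10^{-5}\delta^2$ and $a_w\le0.9a_*$. Then the field leaves the wall with the sign of $\ell$ reversed. Meanwhile $\sqrt{ab}$ grows by a factor of at most $1+3\varepsilon_w$, and*

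$$\big|\ln\cosh(\ell_{\rm out}/2)-\ln\cosh(\ell_{\rm in}/2)\big|\le1.1\varepsilon_w+1.5\zeta. \tag{5.4}$$

*Proof.* (i) Set $X=0$ on the plateau. From (3.5) and (4.1),

$$\frac{a^4\mu_w^2X^2}{4}\le uv\le\frac{\Sigma^2}{4\phi_w},\qquad\text{so}\qquad X\le\varepsilon_w\phi_w\frac{\Sigma}{\Sigma_{\rm in}}.$$

Next, $\Sigma'=m+a^3[4V-(\phi-\phi_w)R]/6$. As long as $\Sigma\le1.05\,\Sigma_{\rm in}$, (3.5) gives

$$-g\le\Sigma'\le g+X|u'|.$$

The term $g$ contributes at most $\int g\,d\eta/v=\int g\,da/(uv)\le\zeta$ to $\ln\Sigma$.

For the right wall, $u$ increases throughout. For the left wall, $u$ decreases inside the wall and gains at most $\int g\,d\eta\le\zeta\max\Sigma$ outside it. In both cases $\phi_w\int_{\rm wall}|du|\le(1+\zeta)\max\Sigma$. The term $X|u'|$ therefore contributes at most $1.1\varepsilon_w$. This keeps $\Sigma\le1.01\,\Sigma_{\rm in}$, and (i) follows by continuity.

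(ii) Put $y=aX=|b-\phi_wa|$ and $\omega^2=\phi_w\mu_w^2a_w^2/2$. In the left wall,

$$y''=-m-\frac{a^3}{6}\big[4V+(\phi+\phi_L)|R|\big].$$

In the right wall,

$$y''\le m+\frac{a^3}{6}\big[8\Lambda-(2-X)R\big].$$

In both cases $y''+\omega^2y\le g$.

Measure $\eta$ from the entry. Over a time $(\pi+1)/\omega$ the quantity $\phi_wa+b$, whose derivative is $\Sigma$, grows by a factor of at most $1+3\varepsilon_w$. Thus $a\le(1+6\varepsilon_w)a_w<a_*$.

Suppose that $y>0$ for all of this time. Multiplying the differential inequality by $\sin\omega\eta$ and integrating over $[0,\pi/\omega]$ gives $y(\pi/\omega)\le2g/\omega^2$. Since $y''\le g$ and $y((\pi\pm1)/\omega)>0$, Taylor's formula gives $|y'(\pi/\omega)|\le5g/2\omega$. At that moment

$$\Sigma^2=y'^2+4\phi_wuv\le4\phi_wr(1+\zeta)+15g^2/\omega^2\le4\phi_wr(1+2\zeta).$$

The last step uses $g^2/\omega^2\le\zeta^2\varepsilon_w^2\phi_wr/2$, which follows from $\Sigma_{\rm in}^2\ge4\phi_wr$. But (i) gives $\Sigma^2\ge4\phi_wr\,e^{-2\zeta}\cosh^2(\delta/8)$, a contradiction.

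So the field leaves the wall within this time. At entry and at exit $b=\phi_wa$ and $r\le uv\le(1+\zeta)r$. The remaining claims now follow from (i). ∎

### B. Proof of Theorem 2

Take first $a_*=a_0$. Call an arrival at a wall *transversal* if $|\ell|\ge\delta/4$.

*Step 1: successive reflections.* At the exit from inflation, $L-\zeta\le\ell\le L$. Suppose that the first $j-1$ arrivals are transversal. We claim that the $j$-th one is at the left wall for odd $j$ and at the right wall for even $j$, with

$$\big|\,|\ell_j|-(L-jD)\big|\le\delta/10. \tag{5.5}$$

If it is transversal, we claim the same estimate for the outgoing value of $\ell$.

We argue by induction. By (2.4) and (5.3), the field cannot turn back after a transversal reflection, and a crossing lowers $|\ell|$ by $D$ up to $2\zeta$. A crossing also multiplies $ab$ by at least $1/\phi_L$, since $a$ and $b$ both increase. Hence at the $j$-th wall

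$$\varepsilon_j\le\frac{2\sqrt{uv}\,\cosh(\ell_j/2)}{\mu\,ab}\le2.1\,\frac{H_e}{\mu}\phi_L^{3j/2},\qquad \sum_j\varepsilon_j\le2.2\varepsilon.$$

If $|\ell_j|\ge1$, then by (5.4) the reflection changes $|\ell|$ by at most $5(1.1\varepsilon_j+1.5\zeta)$.

The case $\delta/4\le|\ell_j|<1$ occurs at most once, since $D>2$. In that case $\phi_L^j<2.73\,\Omega$, so $\varepsilon_j\le10\nu$. The change of $|\ell|$ is then at most $(25/\delta)(1.1\varepsilon_j+1.5\zeta)\le\delta/300$.

There are at most $L/2$ reflections. All the errors, including those of the last flight, add up to at most $12.1\varepsilon+10\nu+\delta/300<\delta/10$.

*Step 2: timing.* Lemma 2(ii) also needs $a_w\le0.9a_0$, which we check within the same induction. Consider

$$\Pi=|ub-av|=2\sqrt{ab\,uv}\,\sinh(|\ell|/2).$$

Initially $\Pi\le\sqrt{r/\Omega}$. On the plateau, $|\Pi'|=|a^4(\phi R-2V)/3-ma|\le\zeta r$, while $(\sqrt{ab})'\ge\sqrt r$. By Lemma 2(ii) and the error bounds above, the completed reflections multiply $\Pi$ by less than $1.03$ in total. Therefore

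$$\sqrt{ab}\,|\ell|\le1.03\big(\Omega^{-1/2}+\zeta\sqrt{ab}\big).$$

Since $b\ge\phi_La$ on the plateau, it follows that

$$|\ell|\ge\delta/4\quad\Longrightarrow\quad a<0.9\,a_0. \tag{5.6}$$

This closes the induction.

*Step 3: the last flight.* Let $J\ge0$ be the number of transversal reflections before the first non-transversal arrival, if there is one. By (5.6) they are all over before $a_0$. On the next flight $|\ell|$ falls below $\delta/4$ before $a_0$, so

$$JD<L\le(J+1)D+0.35\delta.$$

On this flight, up to an error $\delta/10$,

$$\ln\frac uv=\begin{cases}L-JD,& J\text{ even},\\ (J+1)D-L,& J\text{ odd}.\end{cases} \tag{5.7}$$

The right-hand side equals $\Delta$ if $L\le(J+1)D$, and is otherwise within $0.7\delta$ of it.

Now allow any $a_*\ge a_0$ with $\zeta\le\delta^2/10$. We have $3H^2/\rho_r=u^2/r=(u/v)(uv/r)$. So (5.3) proves (5.2) for as long as the flight lasts.

*Step 4: a grazing arrival.* Suppose that the flight ends at a wall $\phi_w$. Then $|L-(J+1)D|\le0.35\delta$, so $|\Delta+\ln\phi_w|\le0.35\delta$. Also $|\ell_{\rm in}|\le\delta/2$ and $\varepsilon_w\le10\nu$. Lemma 2(i) gives

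$$\Sigma\le2\sqrt{\phi_wr}\,\cosh(0.65\delta).$$

The positive numbers $\phi_wu$ and $v$ have sum $\Sigma$ and product at least $\phi_wr$. Each is therefore within a factor $e^{0.65\delta}$ of $\sqrt{\phi_wr}$. By (2.4), $\phi$ stays within a factor $e^{1.3\delta}$ of $\phi_w$ and never meets the opposite wall. Finally, $|\ln(u^2/r)+\ln\phi_w|\le1.3\delta$, which proves (5.2). ∎

## VI. The radiation, matter and de Sitter eras

Theorem 2 shows that a small $\Delta$ is necessary. We now show that it is sufficient. Let $H_\Lambda^2=(\rho+\Lambda)/3$ be the $\Lambda$CDM rate for the same matter content, and put

$$G(s)=r+ms+\frac{\Lambda s^4}{3},\qquad a_{eq}=\frac rm,\qquad a_\Lambda=\Big(\frac{3m}{4\Lambda}\Big)^{1/3}.$$

**Theorem 3.** *Assume (5.1) and*

$$\Delta\le\delta,\qquad e^{-3\beta/2}\le\delta^2/3,\qquad a_\Lambda\ge10\,a_{eq}. \tag{6.1}$$

*Then the inflationary solution of Lemma 1 exists for all future time, with bounded curvature, $F_R>0$ and $F_{RR}>0$. It also has the following properties.*

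*(i) From some $a_1<a_0$ onwards, $|F_R-1|\le3\delta$ and $|H/H_\Lambda-1|\le4\delta$.*

*(ii) On the same range, $s=a(1+F_R)/2$ satisfies $|s'^2/G(s)-1|\le\delta^2$. For $s\ge a_{eq}$, one has $|F_R-1|\le20\delta^2$.*

*(iii) The solution converges to the de Sitter point of exponential gravity.*

Since $\Lambda$CDM is the equation $a'^2=G(a)$, part (ii) controls distances at second order. After equality, a comoving distance agrees with that of $\Lambda$CDM to relative accuracy $\delta^2$, once its end points are shifted by a fraction of at most $10\delta^2$ in $a$.

### A. An energy identity

Define

$$s=\frac{a+b}{2},\quad d=\frac{a-b}{2},\quad K=\frac{dG}{ds},\quad S=G(a)-G(s),\quad P=\frac{R^2}{6M^2},\quad U=f-Rf_R.$$

Then $\phi-1=-2d/a$ and $V-2\Lambda=P-U$, and $U>0$ for $R\ge0$. Let $E=s'^2-G(s)$. Using $uv=s'^2-d'^2$ and $2s''=u'+v'$, we obtain the exact identities

$$E=d'^2+S+\frac{a^4}{6}(P-U), \tag{6.2}$$

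$$\frac{dE}{ds}=K(a)-K(s)+\frac{a^3}{6}(2P-3U-f). \tag{6.3}$$

If $\Lambda$, $U$, $f$ and $P$ are dropped, $E$ is constant. The scalaron then acts on $s$ exactly like extra radiation, however often it hits the right wall. The proof below controls the dropped terms.

### B. Proof of Theorem 3

*Step 1: initial values.* Since $L>4$, we have $|L-2kD|\le\delta$ with $k\ge1$. By (5.5)–(5.7), the field makes $2k-1$ transversal reflections and leaves the left wall with $|\ln(u/v)|\le1.1\delta$. While $\phi\le1-1.5\delta$ we have $|\ell|\ge0.4\delta$. By (5.6), $\phi$ thus reaches $1-1.5\delta$ at some $a_1<a_0$. There

$$|d|\le0.77\delta s,\qquad E\le uv\sinh^2(0.55\delta)+\zeta(a_0)r\le0.31\delta^2r. \tag{6.4}$$

At that point also $s_1^2\ge ab\ge0.97\phi_L^{-2k}\ge0.95/\Omega$. The decreasing function $h(s)=\sqrt{G(s)}/(Ms^2)$ therefore obeys

$$\frac{\sqrt{\Lambda/3}}{M}\le h\le h_1\equiv h(s_1)\le1.1\times10^{-5}\delta^2.$$

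Put

$$\tau=e^{-3\beta/2}+\frac{3\Lambda}{4M^2}\le0.334\delta^2,\qquad B_0=\frac{\tau\Lambda a^4}{3},\qquad B=B_0+\frac{K(s)^2}{2M^2a^2}.$$

From here on $G$ stands for $G(s)$. We work on the maximal interval on which

$$|d|\le\delta s,\qquad E+B\le\delta^2G. \tag{6.5}$$

On this interval $R\ge0$, so $u$ increases. Since $K\le4G/s$, we also have $B\le0.37\delta^2G$. Hence (6.5) holds strictly at $a_1$.

*Step 2: lower bounds.* Recall that $V-2\Lambda=\max_R[(\phi-1)R-f-P]$, and that $S\ge K(s)d$ by convexity.

For $d\ge0$, choose $R=3\Lambda$. This gives $a^4(V-2\Lambda)/6\ge-\Lambda a^3d-B_0$. Moreover $\Lambda a^3d\le\frac34(1+\delta)^3S\le\frac45S$. Hence

$$d'^2+\tfrac15S\le E+B_0\qquad(d\ge0). \tag{6.6}$$

For $d<0$, choose $R=3\Lambda+3M^2(\phi-1)$. This gives $a^4(V-2\Lambda)/6\ge M^2a^2d^2-B_0$. Completing the square with $S\ge-K|d|$, we find

$$d'^2+\tfrac12M^2a^2d^2\le E+B\qquad(d<0). \tag{6.7}$$

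In particular $E\ge-B$, $s'\le1.001\sqrt G$ and $u\le1.03\sqrt G$. Equation (6.7) also gives $\phi-1\le0.06h$. With (3.5) and $R_+\le\sqrt{6\Lambda}\,M$, it follows that $R/3M^2\le1.5h$. The last positive term in (6.3) therefore satisfies

$$\frac{a^3P}{3}\,ds=\frac{R}{3M^2}\,s'\,du\le1.6\,h\sqrt G\,du. \tag{6.8}$$

*Step 3: growth of $E$.* Let $q_0(s)=d\ln K/ds$, so that $q_0<3/s$. By Cauchy's mean value theorem, $K(a)-K(s)=qS$ with $q=q_0(\sigma)$ for some $\sigma$ between $s$ and $a$. Since $-1<d\ln q_0/d\ln s<2$, we have $q\le(1+\delta)^2q_0(s)$.

Put $q_1=\min(q,3/a)$. From (6.2), (6.3) and the positivity of $U$ and $f$,

$$\frac{dE}{ds}\le q_1E+(q-q_1)S+\frac{a^3P}{3}.$$

The difference $q-q_1$ vanishes unless $d>0$, and then $q-q_1\le q(1-\sigma/a)\le\delta q$. By (6.6), the middle term is at most $5\delta q(E+B_0)$. Thus $E_+=\max(E,0)$ satisfies

$$dE_+\le\Big[1.15\,q_0E_++0.34\,\tau\frac{\Lambda s^3}{3}\Big]ds+1.6\,h\sqrt G\,du. \tag{6.9}$$

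The propagator of this inequality is

$$\Phi(s,\sigma)=\Big[\frac{K(s)}{K(\sigma)}\Big]^{1.15}\le\min\Big\{\Big[\frac{K(s)}{m}\Big]^{1.15},\ \Big(\frac s\sigma\Big)^{3.45}\Big\}.$$

With $x=(s/a_\Lambda)^3$ we have $K/m=1+x$ and

$$(1+x)^{1.15}\le1+1.15x(1+x^{1/3})\le1+10x^{1/3}(1+x/4)\le G/r, \tag{6.10}$$

where the last step uses $a_\Lambda\ge10a_{eq}$. There are three contributions to $E_+$.

The initial value contributes at most $0.31\delta^2G$, by (6.4) and (6.10).

The $\tau$ term contributes at most $(0.34/0.55)\,\tau\Lambda s^4/3\le0.21\delta^2G$.

For the last term, split the range at $\sigma_j=2^js_1$. Since $G(2\sigma)\le16G(\sigma)$ and $u$ is increasing, the $j$-th piece contributes at most $27\,\Phi(s,\sigma_j)\,G(\sigma_j)^{3/2}/(M\sigma_j^2)$. Now use

$$G(\sigma)^{3/2}\le\sqrt3\,\big[r^{3/2}+(m\sigma)^{3/2}+(\Lambda\sigma^4/3)^{3/2}\big],\qquad ms_1\le r.$$

Apply the first bound on $\Phi$, with (6.10), to the first two terms, and the second bound to the third. The three geometric series sum to at most $27\sqrt3\,(1.34+3.42+3.16)\,h_1G\le400h_1G$.

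Altogether,

$$-0.37\delta^2G\le E\le0.53\delta^2G,\qquad E+B\le0.9\delta^2G. \tag{6.11}$$

*Step 4: closing the argument.* By (6.6), (6.7) and (6.11), $|d'|\le0.95\delta s'$. With (6.4), this gives $|d|\le0.95\delta s$. Both inequalities in (6.5) are therefore strict, and they hold for all $s$.

Part (i) follows from $|\phi-1|=2|d|/a$ and $H/H_\Lambda=(s'+d')/\sqrt{G(a)}$. Since $H$ is bounded, the solution lasts for infinite cosmic time.

The first claim of (ii) is contained in (6.11). For $d\ge0$, (6.6) gives

$$d\le S/K\le4.5\delta^2G/K\le4.5\delta^2(s+a_{eq}).$$

For $d<0$, we have $\phi-1\le0.06h_1$. These bounds prove the second claim.

*Step 5: the final state.* By (i) and (2.4), the orbit is bounded in the variables $(\phi,\dot\phi,H,\rho_m,\rho_r)$. The Einstein-frame Hubble rate $\tilde H=(2\phi H+\dot\phi)/2\phi^{3/2}$ obeys

$$\frac{d\tilde H}{dt}=-\frac{3\dot\phi^2}{4\phi^{5/2}}-\frac{\rho+p}{2\phi^{3/2}}.$$

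By LaSalle's invariance principle, every limit point is a vacuum with constant $\phi$. It thus satisfies $RF_R=2F$ with $R=12H^2\ge4\Lambda(1-4\delta)^2>3\Lambda$.

On $R\ge3\Lambda$ the $R^2$ term drops out of this equation, and

$$\frac{d}{dR}(2F-RF_R)=1-\beta\Big(1+\frac{\beta R}{2\Lambda}\Big)e^{-\beta R/2\Lambda}>0,$$

because (6.1) implies $\beta>5.9$. The limit point is therefore unique, and it is the de Sitter point of the late-time action of [1]. ∎

## VII. Testing the conditions

For gravitational reheating, the published values [9,10] are $M=1.2\times10^{-5}$, $H_e=0.26M$ and $\rho_{r,e}=0.72\,g_*M^4/1152\pi$. With $g_*=106.75$ they give $\Omega\simeq1.5\times10^{-11}$ and $a_{eq}\sim10^{22}$. The value of $\Omega$ is fixed before the scalaron first meets the left wall, so the condition on $\Delta$ is not circular.

Take $\delta=10^{-2}$, $\mu=M$ and $\beta=7$, for which $R_+<100\Lambda$. The first window is

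$$\phi_L=\Omega^{1/2}\simeq3.9\times10^{-6},$$

with a tolerance of 0.5%. Here $a_0\simeq7\times10^{10}$, $\varepsilon\simeq2\times10^{-9}$ and $\nu\simeq2\times10^{-10}$. Also $a_\Lambda/a_{eq}\sim10^3$. All the hypotheses hold.

The scalaron bounces once. From temperatures of order $10^2$ GeV onwards, the expansion rate stays within 4% of $\Lambda$CDM. After equality, $|F_R-1|\le2\times10^{-3}$. The second window, $\phi_L=\Omega^{1/4}\simeq2\times10^{-3}$, also satisfies (5.1). Outside the windows, (5.2) gives the wrong Newton constant through nucleosynthesis.

Inflation is that of the $R^2$ model. When followed by such a kinetic phase, it gives $n_s\simeq0.97$ and a tensor-to-scalar ratio near $3\times10^{-3}$ [10].

With $\delta=1/50$, Theorem 3 covers all $\beta\ge6$. This range is allowed by the fit of [1], which has no upper bound on $\beta$. On a $\Lambda$CDM background it corresponds to $|f_R|\lesssim10^{-5}$ today, comparable to the cluster bound obtained for the Hu–Sawicki model [15]. The value $\beta\simeq0.7$ preferred in [6] is covered by Theorems 1 and 2, but not by Theorem 3.

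## VIII. Conclusions

Separate agreement with inflationary and late-time data does not make an $F(R)$ model viable for the whole history. With gravitational reheating and Standard Model matter, the action (3.1) misses the expansion rate at nucleosynthesis by more than four orders of magnitude.

Extending the action stably to negative curvature is not enough either. Within the family (3.3), and under (5.1), the radiation era is standard only if $\Omega\simeq F_R(0)^{2k}$. When this holds and $\beta$ satisfies (6.1), a purely gravitational action with $F(0)=0$ produces inflation, a standard radiation era, a matter era and a de Sitter future along one solution. The price is a percent-level tuning of $F_R(0)$.

Several effects lie outside these theorems. Theorems 2 and 3 use radiation and dust after inflation. Standard Model thresholds displace the scalaron by an amount of order one in $\ln\phi$ [11], and would modify the windows. Particle creation during the reflections is neglected. It can be important for very steep walls [16], although (5.1) permits a left wall with $\mu\ll M$. The kinetic phase enhances primordial gravitational waves, which constrains $\Omega$ separately [10]. Including these effects, together with the growth of perturbations, is the natural next step.
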